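\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dgal}[1]{\{\!\!\{#1\}\!\!\}}

\begin{document}

\title[Moment maps and isomorphisms of double (quasi-)Poisson algebras]
{Moment maps of quivers and isomorphisms of\\ double (quasi-)Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Bergh attached a Hamiltonian algebra and a quasi-Hamiltonian algebra to every
quiver, and Fairon proved that their isomorphism classes are determined by the underlying
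undirected graph. We give a short proof of this theorem, which uses neither fusion nor
the formulas for the double brackets. It rests on the fact that a double derivation
killing the (multiplicative) moment map of a quiver is zero. It follows that, for these
algebras, any algebra isomorphism over the vertices which matches the moment maps also
matches the double brackets.
\end{abstract}

\maketitle

\section{Introduction}

Double brackets were introduced by Van den Bergh \cite{VdB1} in order to describe the
(quasi-)Poisson geometry of representation spaces in terms of the algebra being
represented. His main examples come from a quiver $Q$. The path algebra $\kk\bar Q$ of
its double is a Hamiltonian algebra, and a localisation $A_Q$ of $\kk\bar Q$ is a
quasi-Hamiltonian algebra. The first structure is defined using the orientation of $Q$,
and the second one also requires an ordering of the arrows of $\bar Q$. Fairon showed
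that these choices do not matter, and he used this to explain several action-angle
dualities of integrable systems.

\begin{thm}[{\cite[Theorems 1.1, 3.12 and 4.12]{F22}}; see Theorems \ref{Thm:H} and \ref{Thm:qH}]
\label{Thm:MAIN}
If two quivers have the same underlying undirected graph, then their Hamiltonian algebras
are isomorphic. So are their quasi-Hamiltonian algebras, for any choice of orderings.
\end{thm}

The difficulty lies in the quasi-Hamiltonian case. In \cite{F22}, the reversal of an
arrow is checked by hand for the one-arrow quiver, and a general quiver is then assembled
by fusion. One has to show that the outcome does not depend on the way in which the
fusions are performed. This takes two verifications of $45$ cases each
\cite[Lemmas 4.7 and 4.8, Appendices B and C]{F22}.

Our aim is to prove Theorem \ref{Thm:MAIN} without computing a bracket of generators.
We replace these verifications by the following statement.

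\begin{thm}[See Propositions \ref{Pr:H} and \ref{Pr:qH}] \label{Thm:Rigid}
A double derivation of $\kk\bar Q$ which vanishes on the moment map is zero. The same
holds for $A_Q$ and its multiplicative moment map.
\end{thm}

The definition of a moment map prescribes its double bracket with every element. By
Theorem \ref{Thm:Rigid}, this determines the whole double bracket. It is therefore enough
to find algebra isomorphisms which match the moment maps. Such maps were written down by
Crawley-Boevey and Holland \cite[Lemma 2.2]{CBH} and by Crawley-Boevey and Shaw
\cite[Section 2]{CBS}, and we recall them with proofs. They also reduce the
multiplicative part of Theorem \ref{Thm:Rigid} to a single ordering, for which the arrows
can be treated one pair at a time. The only result that we quote is Van den Bergh's
theorem that his structures are (quasi-)Hamiltonian, which is presupposed by the
statement of Theorem \ref{Thm:MAIN}.

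The idea that a moment map determines a bracket has appeared before. For surfaces it goes
back to Turaev's characterisation of the intersection form \cite{Tu}. Massuyeau and
Turaev showed that a non-degenerate Fox pairing on a completed group algebra is
determined by a single element \cite{MT}, and Naef proved a uniqueness theorem for
(quasi-)Poisson structures with a given moment map on completed free algebras \cite{Na}.
For path algebras, the additive part of Theorem \ref{Thm:Rigid} reflects the known
relation between the moment map and the noncommutative symplectic form
\cite[Section 4]{CBEG}. The multiplicative part is related to the non-degeneracy of $A_Q$
\cite{VdB2}, and to a computation made modulo the preprojective relation in
\cite[Section 3]{CBS}. None of these results is used below. Our contribution is a direct
proof for the uncompleted algebra $A_Q$, together with its application to Theorem
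\ref{Thm:MAIN}.

\medskip

\textbf{Outline of the paper.}
Section \ref{S:Base} contains the definitions and two elementary lemmas. We treat the
Hamiltonian case in Section \ref{S:Ham}. The quasi-Hamiltonian case follows in Section
\ref{S:qHam}, which ends with a consequence for automorphism groups.

\section{Basic definitions} \label{S:Base}

We fix a field $\kk$ of characteristic zero, a finite set $I$, and the algebra
$B=\bigoplus_{s\in I}\kk e_s$ spanned by orthogonal idempotents with sum $1$. All
algebras are $B$-algebras, all morphisms fix the elements $e_s$, and
$\otimes=\otimes_\kk$.

\subsection{Double brackets and moment maps}

Given an algebra $A$, we write $X=X'\otimes X''$ for an element of $A\otimes A$, omitting
the sum, and we put $X^\circ=X''\otimes X'$. We always use the outer bimodule structure
$pXq=pX'\otimes X''q$, and we set $[p,X]=pX-Xp$. A \emph{double derivation} is a linear
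map $D:A\to A\otimes A$ such that $D(B)=0$ and $D(pq)=D(p)q+pD(q)$. A \emph{double
bracket} is a bilinear map $\dgal{-,-}:A\times A\to A\otimes A$ such that
$\dgal{x,y}=-\dgal{y,x}^\circ$ and each $\dgal{x,-}$ is a double derivation.

An element $\mu=\sum_s\mu_s$ with $\mu_s\in e_sAe_s$ is a \emph{moment map} if
\begin{equation} \label{Eq:mu}
 \dgal{\mu_s,x}=xe_s\otimes e_s-e_s\otimes e_sx
 \qquad\text{for all } s\in I,\ x\in A\,.
\end{equation}
An invertible element $\Phi=\sum_s\Phi_s$ with $\Phi_s\in e_sAe_s$ is a
\emph{multiplicative moment map} if
\begin{equation} \label{Eq:Phi}
 \dgal{\Phi_s,x}=\tfrac12\big(xe_s\otimes\Phi_s-e_s\otimes\Phi_sx
 +x\Phi_s\otimes e_s-\Phi_s\otimes e_sx\big)
 \qquad\text{for all } s\in I,\ x\in A\,.
\end{equation}
A \emph{Hamiltonian algebra} carries a double Poisson bracket and a moment map. A
\emph{quasi-Hamiltonian algebra} carries a double quasi-Poisson bracket and a
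multiplicative moment map. The words Poisson and quasi-Poisson refer to versions of the
Jacobi identity \cite{VdB1} which play no role here. An \emph{isomorphism} of
(quasi-)Hamiltonian algebras is an algebra isomorphism $\psi:A_1\to A_2$ which sends one
moment map to the other and satisfies
$\dgal{\psi(x),\psi(y)}_2=\psi^{\otimes2}\dgal{x,y}_1$ for all $x,y\in A_1$.

Let us call $m\in A$ \emph{rigid} if the only double derivation $D$ with $D(m)=0$ is
$D=0$. Algebra isomorphisms transport double derivations, so they preserve rigidity.

\begin{lem} \label{L:Iso}
Let $A_1,A_2$ be both Hamiltonian or both quasi-Hamiltonian, with (multiplicative) moment
maps $m_1,m_2$, and assume that $m_1$ is rigid. Then every algebra isomorphism
$\psi:A_1\to A_2$ with $\psi(m_1)=m_2$ is an isomorphism of (quasi-)Hamiltonian algebras.
\end{lem}
\begin{proof}
Fix $x\in A_1$ and consider the double derivation
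\[
 D:A_1\to A_1\otimes A_1\,,\qquad
 D(y)=(\psi^{-1})^{\otimes2}\dgal{\psi(x),\psi(y)}_2-\dgal{x,y}_1\,.
\]
By antisymmetry and \eqref{Eq:mu} or \eqref{Eq:Phi}, the element $\dgal{x,m_1}_1$ is
given by a formula in $x$, $m_1$ and the $e_s$. The same formula in $\psi(x)$, $m_2$ and
the $e_s$ gives $\dgal{\psi(x),m_2}_2$. Hence $D(m_1)=0$, and so $D=0$.
\end{proof}

\subsection{Quivers}

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed.
The double $\bar Q$ contains a new arrow $a^\ast:h(a)\to t(a)$ for each arrow
$a:t(a)\to h(a)$ of $Q$, and we put $a^{\ast\ast}=a$. Paths are read from left to right,
so that $a=e_{t(a)}ae_{h(a)}$ in $\kk\bar Q$. Define $\eps=1$ on $Q$ and $\eps=-1$ on
$\bar Q\setminus Q$. If two quivers have the same underlying graph, we identify their
doubles, compatibly with $t$, $h$ and $\ast$. They then differ only through the function
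$\eps$, which we call the \emph{orientation}.

The algebra $A_Q$ is obtained from $\kk\bar Q$ by adjoining inverses of the elements
\[
 g_a=1+aa^\ast\,,\qquad a\in\bar Q\,.
\]
It does not depend on $\eps$. Each $g_a$ commutes with $B$, and $g_aa=ag_{a^\ast}$ gives
\begin{equation} \label{Eq:swap}
 g_a^{-1}a=ag_{a^\ast}^{-1}\,.
\end{equation}
A morphism from $\kk\bar Q$ to an algebra $R$ amounts to choosing an element of
$e_{t(a)}Re_{h(a)}$ for each $a\in\bar Q$. It extends to $A_Q$, uniquely, if the images
of the $g_a$ are invertible.

Given a total ordering $<$ of the arrows of $\bar Q$, set
\begin{equation} \label{Eq:moments}
 \mu_\eps=\sum_{a\in\bar Q}\eps(a)\,aa^\ast\in\kk\bar Q\,,\qquad
 \Phi_{\eps,<}=\prod_{a\in\bar Q}^{\longrightarrow}g_a^{\eps(a)}\in A_Q\,,
\end{equation}
where the factors appear in increasing order. Van den Bergh constructed a double Poisson
bracket on $\kk\bar Q$ with moment map $\mu_\eps$ \cite[Theorem 6.3.1]{VdB1}, and a
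double quasi-Poisson bracket on $A_Q$ with multiplicative moment map $\Phi_{\eps,<}$
\cite[Theorem 6.7.1]{VdB1}. These are the structures in Theorem \ref{Thm:MAIN}, and we
need to know nothing more about them. In \cite{F22}, one orders the arrows with tail $s$
separately for each $s\in I$. This comes to the same thing, because such orderings extend
to a total ordering, and $g_a$ commutes with $g_b$ when $t(a)\neq t(b)$.

\subsection{Partial derivatives}

Let $A$ be $\kk\bar Q$ or $A_Q$. A double derivation $D$ of $A$ satisfies
$D(a)\in e_{t(a)}(A\otimes A)e_{h(a)}$. It is zero if it vanishes on the arrows, since
$D(g^{-1})=-g^{-1}D(g)g^{-1}$ for invertible $g$. For each $b\in\bar Q$ there is a double
derivation $\del_b$ such that
\[
 \del_b(a)=\delta_{ab}\,e_{t(b)}\otimes e_{h(b)}\,,\qquad a\in\bar Q\,.
\]
Indeed, $a\mapsto(a,\del_b(a))$ defines a morphism from $A$ to the square-zero extension
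$A\oplus(A\otimes A)$, because an element of this extension is invertible as soon as its
first component is. We introduce the linear map
\[
 \tau_b:A\otimes A\to A\otimes A\,,\qquad \tau_b(u\otimes v)=v\,\del_b(u)\,.
\]
It behaves as a trace with respect to the elements killed by $\del_b$, and it extracts
the coefficient of $b$ from a sum of commutators with arrows.

\begin{lem} \label{L:tau}
Let $b\in\bar Q$.

\noindent 1. If $p\in A$ is invertible and $\del_b(p)=0$, then
$\tau_b(p^{-1}Xp)=\tau_b(X)$ for all $X\in A\otimes A$.

\noindent 2. If $X_a\in e_{t(a)}(A\otimes A)e_{h(a)}$ for each $a\in\bar Q$, then
\[
 \tau_b\Big(\sum_{a\in\bar Q}\eps(a)\,[a,X_{a^\ast}]\Big)=\eps(b)\,X_{b^\ast}^\circ\,.
\]
\end{lem}
\begin{proof}
For $p,u,v\in A$, the Leibniz rule gives
\[
 \tau_b([p,u\otimes v])=v\,\del_b(pu)-vp\,\del_b(u)=v\,\del_b(p)\,u\,.
\]
In the first case we get $\tau_b([p,p^{-1}X])=0$, as claimed. In the second case only the
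term $a=b$ survives. It equals
$\eps(b)\,X_{b^\ast}''e_{t(b)}\otimes e_{h(b)}X_{b^\ast}'=\eps(b)X_{b^\ast}^\circ$.
\end{proof}

\section{Isomorphisms of Hamiltonian algebras} \label{S:Ham}

\begin{prop} \label{Pr:H}
The element $\mu_\eps\in\kk\bar Q$ is rigid.
\end{prop}
\begin{proof}
For any double derivation $D$ we have
$D(\mu_\eps)=\sum_{a\in\bar Q}\eps(a)[a,D(a^\ast)]$. If this vanishes, then
$D(b^\ast)=0$ for all $b\in\bar Q$ by the second part of Lemma \ref{L:tau}.
\end{proof}

\begin{thm} \label{Thm:H}
The Hamiltonian algebras defined on $\kk\bar Q$ by two orientations $\eps,\eps'$ are
isomorphic.
\end{thm}
\begin{proof}
Consider the automorphism of $\kk\bar Q$ given by $a\mapsto a$ and
$a^\ast\mapsto\eps'(a)a^\ast$ for all $a$ with $\eps(a)=1$. It sends $\mu_\eps$ to
$\mu_{\eps'}$, so Lemma \ref{L:Iso} and Proposition \ref{Pr:H} apply.
\end{proof}

\section{Isomorphisms of quasi-Hamiltonian algebras} \label{S:qHam}

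\subsection{Changing the orientation and the ordering}

The formulas in the next proof are those of Crawley-Boevey and Shaw
\cite[Section 2]{CBS}.

\begin{lem} \label{L:CBS}
For any two choices $(\eps,<)$ and $(\eps',<')$, there is an algebra automorphism of
$A_Q$ sending $\Phi_{\eps,<}$ to $\Phi_{\eps',<'}$.
\end{lem}
\begin{proof}
It suffices to treat the reversal of one arrow and the exchange of two consecutive
arrows. In both cases, the arrows whose image is not specified are fixed.

Suppose that the orderings agree and that $\eps'$ differs from $\eps$ exactly at
$a,a^\ast$. Put $\sigma_a(a^\ast)=-a^\ast g_a^{-1}$. Using \eqref{Eq:swap}, we find
\[
 \sigma_a(g_a)=1-aa^\ast g_a^{-1}=g_a^{-1}\,,\qquad
 \sigma_a(g_{a^\ast})=1-a^\ast a\,g_{a^\ast}^{-1}=g_{a^\ast}^{-1}\,,
\]
and the other $g_d$ are fixed. So $\sigma_a$ extends to $A_Q$ and sends $\Phi_{\eps,<}$
to $\Phi_{\eps',<}$. It is an involution because
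$\sigma_a^2(a^\ast)=a^\ast g_a^{-1}g_a=a^\ast$.

Suppose now that the orientations agree and that $<'$ is obtained by exchanging
consecutive arrows $b<c$. For $k\in\mathbb Z$, put $\beta_k(b)=g_c^kb$ and
$\beta_k(b^\ast)=b^\ast g_c^{-k}$. Then $\beta_k(g_b)=g_c^kg_bg_c^{-k}$, while
$\beta_k(g_d)=g_d$ for all $d\neq b$, including $d=b^\ast$. So $\beta_k$ extends to
$A_Q$. It fixes $g_c$, even when $c=b^\ast$, hence it has the inverse $\beta_{-k}$.
Finally, $\beta_{\eps(c)}$ sends $g_b^{\eps(b)}g_c^{\eps(c)}$ to
$g_c^{\eps(c)}g_b^{\eps(b)}$ and fixes the other factors of $\Phi_{\eps,<}$.
\end{proof}

\subsection{Rigidity of the multiplicative moment map}

\begin{prop} \label{Pr:qH}
The element $\Phi_{\eps,<}\in A_Q$ is rigid.
\end{prop}
\begin{proof}
By Lemma \ref{L:CBS}, we are free to choose the ordering. Let $a_1,\ldots,a_n$ be the
arrows with $\eps(a_i)=1$, and take
\[
 a_1<\cdots<a_n<a_n^\ast<\cdots<a_1^\ast\,.
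\]
Then $\Phi_{\eps,<}=G_0H_0^{-1}$, where
$G_i=g_{a_{i+1}}\cdots g_{a_n}$ and $H_i=g_{a_{i+1}^\ast}\cdots g_{a_n^\ast}$, with
$G_n=H_n=1$.

Let $D$ be a double derivation with $D(\Phi_{\eps,<})=0$. For invertible $p\in A_Q$, put
$\ell(p)=p^{-1}D(p)$, so that $\ell(pq)=q^{-1}\ell(p)q+\ell(q)$. From
$G_0=\Phi_{\eps,<}H_0$ we get $\ell(G_0)=\ell(H_0)$, that is,
\begin{equation} \label{Eq:log}
 \sum_{i=1}^n\Big(G_i^{-1}\,\ell(g_{a_i})\,G_i-H_i^{-1}\,\ell(g_{a_i^\ast})\,H_i\Big)=0\,.
\end{equation}
For $a\in\bar Q$, set $X_a=g_a^{-1}D(a)$, which lies in
$e_{t(a)}(A_Q\otimes A_Q)e_{h(a)}$. By \eqref{Eq:swap},
\[
 \ell(g_a)=g_a^{-1}D(a)\,a^\ast+g_a^{-1}a\,D(a^\ast)=X_a\,a^\ast+a\,X_{a^\ast}\,.
\]
Hence $\ell(g_a)-\ell(g_{a^\ast})=[a,X_{a^\ast}]-[a^\ast,X_a]$. If the conjugations are
removed from \eqref{Eq:log}, its left-hand side therefore becomes
\begin{equation} \label{Eq:comm}
 \sum_{i=1}^n\big(\ell(g_{a_i})-\ell(g_{a_i^\ast})\big)
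 =\sum_{a\in\bar Q}\eps(a)\,[a,X_{a^\ast}]\,.
\end{equation}

We prove that $D(a_j)=D(a_j^\ast)=0$ by induction on $j$. Assume this for all indices
smaller than $j$, and let $b\in\{a_j,a_j^\ast\}$. For $i<j$ we have
$\ell(g_{a_i})=\ell(g_{a_i^\ast})=0$. For $i\geq j$, the products $G_i$ and $H_i$ do not
involve $b$, so $\del_b(G_i)=\del_b(H_i)=0$. By the first part of Lemma \ref{L:tau}, the
map $\tau_b$ thus takes the same value on the left-hand sides of \eqref{Eq:log} and
\eqref{Eq:comm}. This value is $0$ by \eqref{Eq:log}, and it is $\eps(b)X_{b^\ast}^\circ$
by the second part of the lemma. So $D(b^\ast)=g_{b^\ast}X_{b^\ast}=0$ for both choices
of $b$, which completes the induction. As $D$ vanishes on all the arrows, $D=0$.
\end{proof}

\subsection{Application to Van den Bergh's structures}

\begin{thm} \label{Thm:qH}
The quasi-Hamiltonian algebras defined on $A_Q$ by two choices $(\eps,<)$ and
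$(\eps',<')$ are isomorphic.
\end{thm}
\begin{proof}
Lemma \ref{L:CBS} provides an automorphism of $A_Q$ sending $\Phi_{\eps,<}$ to
$\Phi_{\eps',<'}$. It is an isomorphism of quasi-Hamiltonian algebras by Lemma
\ref{L:Iso} and Proposition \ref{Pr:qH}.
\end{proof}

This finishes the proof of Theorem \ref{Thm:MAIN}. The isomorphisms are explicit. When
all the arrows are reversed, the map in Theorem \ref{Thm:H} and the composite of the
$\sigma_a$ for $a\in Q$ are the maps from which the action-angle dualities are derived in
\cite[Section 6]{F22}. Taking $A_1=A_2$ in Lemma \ref{L:Iso}, we also obtain the
following result.

\begin{cor} \label{Cor:Aut}
Every automorphism of the $B$-algebra $\kk\bar Q$ which fixes $\mu_\eps$, and every
automorphism of the $B$-algebra $A_Q$ which fixes $\Phi_{\eps,<}$, preserves the
corresponding double bracket. \qed
\end{cor}

\begin{rem}
Bielawski and Pidstrygach \cite{BP} proved that the automorphisms of $\mathbb C\bar Q_2$
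fixing the moment map act transitively on the quiver variety $\mathcal C_{n,2}$, in the
notation of \cite[Example 5.14]{F22}. It is left open in that example whether the
Hamiltonian automorphisms act transitively as well. They do, since the two groups
coincide by Corollary \ref{Cor:Aut}.
\end{rem}

\begin{rem}
Moment maps need not be rigid outside the setting of quivers, as
\cite[Remark 5.10]{F22} shows. Our argument makes the results on fusion in arbitrary
algebras \cite[Theorems 3.10 and 4.10]{F22} unnecessary for Theorem \ref{Thm:MAIN}, but
it does not reprove them.
\end{rem}

\end{document}
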